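\documentclass[10pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of heat kernel derivative bounds]{A short proof of the bounds on
log-derivatives of the heat kernel on incomplete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neel and Sacchelli showed that the Hsu--Stroock--Turetsky bounds on logarithmic
derivatives of the heat kernel, of every order, hold locally on incomplete Riemannian
manifolds, provided the drift is conservative and almost-minimizing paths stay away from
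infinity. We give a short proof of their theorem from Bochner's formula and the classical
interior estimates for parabolic equations. It uses no small-time asymptotics and no
stochastic analysis, and it does not assume the compact case. It also shows that neither
hypothesis is needed: the bounds hold on every compact set and for every smooth drift,
and a smooth potential may be added.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_t(x,y)$ be the heat kernel of a compact Riemannian manifold $M$. Following work of
Sheu \cite{Sheu}, it was shown by Hsu \cite{Hsu} and by Stroock--Turetsky \cite{ST} that,
for each $N\geq 1$,
\begin{equation}\label{Eqn:LogDer}
\left|\nabla_x^N\log p_t(x,y)\right|\leq C_N\left[\frac{d(x,y)}{t}+\frac{1}{\sqrt t}\right]^N
\end{equation}
and
\begin{equation}\label{Eqn:Der}
\left|\nabla_x^N p_t(x,y)\right|\leq D_N\left[\frac{d(x,y)}{t}+\frac{1}{\sqrt t}\right]^N p_t(x,y)
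\end{equation}
for all $x,y\in M$ and $t\in(0,1]$, where $\nabla_x^N$ is the $N$th covariant derivative
in $x$. The delicate feature of \eqref{Eqn:Der} is that the kernel itself stands on the
right, and not a Gaussian upper bound for it.

Such bounds control the drift of the Brownian bridge, which is one reason to want them on
non-compact manifolds. G\"uneysu \cite{Guneysu} obtained a local gradient bound strong
enough to make the bridge a semi-martingale on any complete manifold, and Chen--Li--Wu
\cite{CLW} proved \eqref{Eqn:LogDer} for $N=1,2$ on compact subsets of any complete
manifold. Neel--Sacchelli \cite[Theorem 1]{NS} then treated all $N$, on a possibly
incomplete $M$, for the operator $\Delta=\Delta_{LB}+Z$, where $\Delta_{LB}$ is the
Laplace--Beltrami operator and $Z$ is a gradient vector field. They proved
\eqref{Eqn:LogDer} and \eqref{Eqn:Der} on any compact $K\subset M\times M$ for which there
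is an $\eps>0$ such that
\begin{equation}\label{Eqn:Ellipse}
\{z: d(x,z)+d(z,y)<d(x,y)+\eps\}\quad\text{is relatively compact for each $(x,y)\in K$.}
\end{equation}
Their proof takes the compact case as given (from \cite{NS2} when $Z\neq 0$) and compares
$M$ with a compact manifold containing the set in \eqref{Eqn:Ellipse}. The error is
estimated by decomposing paths at a sequence of stopping times and applying small-time
asymptotics of L\'eandre \cite{Leandre} and Bailleul--Norris \cite{BN}.

Our aim is to give a direct proof that needs none of these ingredients. It has no occasion
to use \eqref{Eqn:Ellipse} or the assumption that $Z$ is a gradient, and so it gives the
following statement, which contains \cite[Theorem 1]{NS}. As usual, manifolds are
connected, so that $d$ and $\log p_t$ are finite.

\begin{theorem}\label{THM:Main}
Let $M$ be a Riemannian manifold, complete or not, let $Z$ be any smooth vector field, and
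let $p_t(x,y)$ be the minimal heat kernel of $\Delta=\Delta_{LB}+Z$ relative to the
Riemannian volume. For every compact $K\subset M\times M$ and every $N\geq 1$, there are
constants $C_N$ and $D_N$ such that \eqref{Eqn:LogDer} and \eqref{Eqn:Der} hold for all
$t\in(0,1]$ and $(x,y)\in K$.
\end{theorem}

The idea is to read the quantity
\[
\lambda_t(x,y)=\frac{d(x,y)}{t}+\frac{1}{\sqrt t}
\]
as the reciprocal of a length. The case $N=1$ says that $p_t(\cdot,y)$ changes by only a
bounded factor on a ball of radius $r\approx 1/\lambda_t(x,y)$ about $x$. The semigroup
property then bounds the kernel by a multiple of $p_t(x,y)$ on the backward parabolic
cylinder of radius $r$, and on such a cylinder each derivative costs a factor $1/r$. Thus
everything follows from the case $N=1$. That case comes from one application of the
maximum principle, which yields
\begin{equation}\label{Eqn:Hamilton}
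|\nabla v|^2\leq \frac{v}{t}+b\,v^2,\qquad v=\log\frac{A}{u},
\end{equation}
locally, for any positive solution $u\leq e^{-2}A$ of the heat equation. The first term is
Hamilton's \cite{Hamilton}, and the second is the price of localizing. For the heat
kernel, $v$ turns out to be at most of order $1+d^2(x,y)/t$, so that both terms are at
most of order $\lambda_t^2(x,y)$. Since the constant in front of $d^2(x,y)/t$ is
irrelevant, we never have to know which paths from $x$ to $y$ contribute to the kernel.

The individual steps have precedents. Hamilton's estimate was combined with Gaussian bounds
to control $\nabla\log p_t$ by Kotschwar \cite{Kotschwar}, on complete manifolds of
non-negative Ricci curvature. Souplet--Zhang \cite{SZ} and Arnaudon--Thalmaier \cite{AT}
localized Hamilton's estimate with $v^2/t$ in place of $v/t$; this is the version used in
\cite{Guneysu}, and here it would lose a factor $t^{-1/2}$. For $Z=0$ on a complete
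manifold with Ricci curvature bounded below, \eqref{Eqn:Hamilton} is, up to constants, part
of a theorem of Chabi--Souplet \cite[Theorem 2]{CS}, who also integrate it along geodesics.
We prove it in a few lines, by subtracting a barrier like that of \cite{AT} from the
quantity $|\nabla v|^2-v/t$ of \cite[Section 5]{CH}. The passage from a gradient bound to
higher derivatives through a small backward cylinder appears in Ge \cite[Lemma B.1]{Ge},
for non-negative Ricci curvature and times bounded away from zero. A different route to the
case $N=1$, for symmetric kernels on complete spaces satisfying a Li--Yau inequality, is
given by Baudoin--Yang \cite{BY}. What we add is an arrangement of such steps that is
purely local, keeps the correct scale as $t\searrow 0$, and requires neither Gaussian
bounds nor a Harnack inequality as input.

Section \ref{Sect:Background} states the textbook facts we rely on and draws two crude
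bounds on $p_t$ from them. Section \ref{Sect:Localizing} proves \eqref{Eqn:Hamilton}, and
Section \ref{Sect:Proof} proves Theorem \ref{THM:Main}. Section \ref{Sect:Potential},
which is a complement, treats potentials and $y$-derivatives. Together with Theorem
\ref{THM:Main}, it answers the questions about non-symmetric operators raised in
\cite[Section 6]{NS}. We do not consider the finer asymptotics off the cut locus given in
\cite[Theorem 2]{NS}.

\section{Riemannian and parabolic background}\label{Sect:Background}

Let $n=\dim M$, let $\mu$ be the Riemannian volume, and let
$\Delta^*=\Delta_{LB}-Z-\diver Z$ be the formal adjoint of $\Delta$. The minimal heat
kernel is the increasing limit of the Dirichlet heat kernels of an exhaustion of $M$ by
smooth, relatively compact domains. It inherits the following standard properties from
them (see \cite[Chapter 3]{Friedman} and \cite{Ito}, or \cite{Grigoryan} for gradient
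$Z$), and we use no others.
\begin{enumerate}[(P1)]
\item $p$ is smooth and positive on $(0,\infty)\times M\times M$, and
$\partial_tp_t(x,y)=\Delta_xp_t(x,y)=\Delta_y^*p_t(x,y)$.
\item If $\chi\geq 0$ is continuous with compact support, then the lower limits as
$t\searrow0$ of $\int p_t(x,z)\chi(z)\,d\mu(z)$ and of $\int p_t(z,x)\chi(z)\,d\mu(z)$ are
at least $\chi(x)$.
\item $p_t(x,y)=\int p_{t-s}(x,z)\,p_s(z,y)\,d\mu(z)$ for $0<s<t$.
\item $\int p_t(x,z)\,d\mu(z)\leq 1$.
\end{enumerate}

Given a compact $S\subset M$, fix $r_S\in(0,1]$ so small that, for every $x\in S$, the map
$\exp_x$ is defined on the ball of radius $2r_S$ and takes it diffeomorphically onto
$B(x,2r_S)$. Then $S^+=\{z:d(z,S)\leq r_S\}$ is compact, and $\mu(B(x,r))\leq Cr^n$ for
$x\in S$ and $r\leq r_S$. Here and below, $C$ and $c$ are positive constants that may
change from line to line. They depend on the metric, on $Z$, on the compact sets involved
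and on the order of differentiation, but never on times, radii, or points of those sets.

We also need interior regularity for linear parabolic equations. Let $P$ be $\Delta$ or
$\Delta^*$, let $x\in S$ and $0<r\leq r_S$, and let $u\geq0$ be a smooth solution of
$\partial_tu=Pu$ near the closure of the cylinder $Q=(t-r^2,t)\times B(x,r)$. Then, for
every $N\geq 0$,
\begin{equation}\label{Eqn:Interior}
|\nabla^Nu(t,x)|\leq \frac{C}{r^{N}}\cdot\frac{1}{r^{n+2}}\iint_Q u\,d\mu\,ds .
\end{equation}
Indeed, take normal coordinates at $x$, and rescale space by $r$ and time by $r^2$. This
gives an equation on the unit Euclidean cylinder whose ellipticity constants and
coefficients (in each $C^k$) are bounded independently of $x$ and $r$. For such an
equation, the local maximum estimate \cite[Chapters VI--VII]{Lieberman} bounds the supremum
of $u$ on the half-size cylinder by its $L^1$ norm, and the interior Schauder estimates
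\cite[Chapter 3]{Friedman} bound every derivative at the center of the top face by that
supremum. Scaling back gives \eqref{Eqn:Interior}, since $\nabla^Nu$ is a combination, with
bounded coefficients, of partial derivatives of order at most $N$, and $r\leq1$.

Our first lemma says that $p_t$ has the expected size at scale $\sqrt t$.

\begin{lemma}\label{Lem:Crude}
Let $S\subset M$ be compact. For all $x\in S$ and $0<t\leq r^2\leq r_S^2$, we have
\begin{enumerate}[\rm (a)]
\item $p_t(z,x)\leq Ct^{-n/2}$ for every $z\in M$;
\item $\displaystyle\int_{B(x,r)}p_t(x,z)\,d\mu(z)\geq c$ \ and \
$\displaystyle\int_{B(x,r)}p_t(z,x)\,d\mu(z)\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{Eqn:Interior} to $u(s,\cdot)=p_s(z,\cdot)$, with $P=\Delta^*$, $N=0$
and radius $\sqrt t/2$. By (P4), the integral over the cylinder is at most $t/4$.

For (b), we use a standard test function. On $B(x,r)$ put $q=1-d^2(x,\cdot)/r^2$ and
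$\chi=q^3$, and extend $\chi$ by zero to a compactly supported $C^2$ function on $M$. On
the ball we have $0<q\leq 1$, $r^2|\nabla q|^2=4(1-q)$, and
$r^2|(\Delta_{LB}\pm Z)q|\leq C$. Hence, for $P=\Delta$ or $\Delta^*$ and a suitable
constant $a$ independent of $x$ and $r$,
\begin{equation}\label{Eqn:Test}
r^2P\chi\geq 24q(1-q)-Cq^2=24q-aq^2\geq-\frac{a^2}{96}\,\chi ,
\end{equation}
the last step being $q(48-aq)^2\geq0$. Let $m(s)$ be either
$\int p_s(x,z)\chi(z)\,d\mu(z)$ or $\int p_s(z,x)\chi(z)\,d\mu(z)$. By (P1), integration
by parts, and \eqref{Eqn:Test}, we have $m'\geq-Cr^{-2}m$. Since $\chi(x)=1$, (P2) now
gives $m(t)\geq e^{-Ct/r^2}\geq e^{-C}$. As $\chi$ is at most the indicator of $B(x,r)$,
this proves (b).
\end{proof}

\section{Localizing Hamilton's gradient estimate}\label{Sect:Localizing}

This section concerns arbitrary positive solutions, and the heat kernel plays no role in it.

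\begin{lemma}\label{Lem:Hamilton}
Let $S\subset U\subset M$, with $S$ compact and $U$ open. There is a constant $b$,
depending only on $S$, $U$, the metric and $Z$, with the following property. If $u$ is a
smooth positive solution of $\partial_tu=\Delta u$ on $[0,T]\times U$, and $A$ is a
constant such that $v=\log(A/u)\geq 2$ there, then
\[
|\nabla v|^2\leq\frac vt+b\,v^2\quad\text{on $(0,T]\times S$.}
\]
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(U)$ with $0\leq\eta\leq1$ and $\eta=1$ on $S$, and let
$\Omega=\{\eta>0\}$. Choose $k\geq0$ such that $\Ric(X,X)-\ip{\nabla_XZ}{X}\geq-k|X|^2$
for all tangent vectors $X$ over $\Omega$. The function $h=b\eta^{-2}$ on $\Omega$ has
$|\nabla h|=2b\eta^{-3}|\nabla\eta|$ and
$\Delta h=b\eta^{-4}(6|\nabla\eta|^2-2\eta\Delta\eta)$, so we can fix $b$ large enough that
\begin{equation}\label{Eqn:h}
h>2k,\qquad |\nabla h|\leq h^{3/2},\qquad \Delta h\leq h^2 .
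\end{equation}

Put $F=|\nabla v|^2$ and $L=\partial_t-\Delta+2\ip{\nabla v}{\nabla\,\cdot\,}$. The heat
equation reads $\partial_tv=\Delta v-F$. From this and Bochner's formula,
\[
\tfrac12\Delta F=|\nabla^2v|^2+\ip{\nabla v}{\nabla\Delta v}+\Ric(\nabla v,\nabla v)
-\ip{\nabla_{\nabla v}Z}{\nabla v},
\]
we obtain
\begin{equation}\label{Eqn:L}
Lv=F\qquad\text{and}\qquad LF\leq2kF .
\end{equation}

Since $h=b$ on $S$, it suffices to show that
\[
G=F-\frac vt-hv^2
\]
is nowhere positive on $(0,T]\times\Omega$. Suppose otherwise. Because $F$ is bounded on
$[0,T]\times\overline\Omega$ and $v\geq2$, the function $G$ tends uniformly to $-\infty$ as
$t\to0$ or $\eta\to0$. So it attains a positive maximum, and at that point $\nabla G=0$,
$\Delta G\leq0$ and $\partial_tG\geq0$, whence $LG\geq0$.

At the same point, $F>v/t$ and $F>hv^2$. The first inequality gives
$L(v/t)=(F-v/t)/t>0$. The second, with \eqref{Eqn:h}, gives $v^2\Delta h\leq hF$ and
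$v\,|\ip{\nabla v}{\nabla h}|\leq hF$. By the product rule
$L(fg)=fLg+gLf-2\ip{\nabla f}{\nabla g}$, and since $v\geq 2$,
\begin{equation}\label{Eqn:Barrier}
\begin{split}
L(hv^2)&=2(v-1)hF-v^2\Delta h+2(v-2)\,v\ip{\nabla v}{\nabla h}\\
&\geq\big[2(v-1)-1-2(v-2)\big]hF=hF .
\end{split}
\end{equation}
Therefore $LG\leq(2k-h)F<0$, a contradiction.
\end{proof}

\section{Proving the heat kernel bounds}\label{Sect:Proof}

We start with $N=1$. To use Lemma \ref{Lem:Hamilton} we need an upper bound on $v$, that
is, a lower bound on the heat kernel. The lemma supplies this itself, once it is integrated
along a path.

\begin{lemma}\label{Lem:First}
For every compact $S\subset M$, we have $|\nabla_x\log p_t(x,y)|\leq C\lambda_t(x,y)$ for
all $x,y\in S$ and $t\in(0,1]$.
\end{lemma}

\begin{proof}
Since $\lambda_t\geq1$ and $\log p$ is smooth, we may assume that $t\leq r_S^2$. Take a
connected, relatively compact open set $W\supset S^+$, and a relatively compact open set
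$U\supset\overline W$. Any $x,y\in S$ are joined in $W$ by a path of length at most
$Cd(x,y)$. For $d(x,y)<r_S$ the minimizing geodesic will do, and for the remaining pairs
it is enough to note that the intrinsic distance of $W$ is continuous, hence bounded on
$S\times S$.

Fix $t$, $x$ and $y$. By Lemma \ref{Lem:Crude}(a), the solution
$u(s,\cdot)=p_{t/2+s}(\cdot,y)$ satisfies $\log(A/u)\geq2$ on $[0,t/2]\times U$, where
$A=Ct^{-n/2}$. We apply Lemma \ref{Lem:Hamilton} to the sets $\overline W\subset U$, at
time $s=t/2$. In terms of
\[
v=\log\frac{A}{p_t(\cdot,y)}\qquad\text{and}\qquad w=\sqrt{tv},
\]
it says that
\begin{equation}\label{Eqn:w}
|\nabla w|^2=\frac{t}{4v}|\nabla v|^2\leq\frac12+\frac b4\,w^2\quad\text{on $W$.}
\end{equation}
In particular, $|\nabla\log(1+w)|\leq C$ on $W$.

By the second bound in Lemma \ref{Lem:Crude}(b), with center $y$ and $r=\sqrt t$, some
$z\in B(y,\sqrt t)$ has $p_t(z,y)\geq ct^{-n/2}$, and therefore $w(z)\leq C\sqrt t$.
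Integrating along a path in $W$ from $z$ to $y$ and on to $x$, we get
\[
\log(1+w(x))\leq C\big(d(x,y)+\sqrt t\,\big).
\]
As $d(x,y)+\sqrt t\leq\diam S+1$, exponentiating gives $w(x)\leq C(d(x,y)+\sqrt t)$. Thus
$w(x)$ is bounded, and by \eqref{Eqn:w} so is $|\nabla w(x)|$. We conclude that
\[
|\nabla_x\log p_t(x,y)|=|\nabla v(x)|=\frac{2w(x)|\nabla w(x)|}{t}
\leq C\,\frac{d(x,y)+\sqrt t}{t}=C\lambda_t(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Main}]
Choose a compact $S$ with $K\subset S\times S$. As before, we may assume $t\leq r_S^2$.
Fix $x,y\in S$, and set
\[
\lambda=\lambda_t(x,y),\qquad r=\frac1{2\lambda}\leq\frac{\sqrt t}2,\qquad
Q=(t-r^2,t)\times B(x,r).
\]
If $(s,z)\in Q$, then $s\geq t/2$ and $d(z,y)\leq d(x,y)+\sqrt t/2$, so
$\lambda_s(z,y)\leq3\lambda$. Lemma \ref{Lem:First}, applied to $S^+$, therefore gives
$|\nabla_z\log p_s(z,y)|\leq C\lambda$ on $Q$. Any two points of $B(x,r)$ are joined within
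this ball by a path of length less than $2r=1/\lambda$. Hence
\[
p_s(z',y)\geq c\,p_s(z,y)\quad\text{for all $(s,z)\in Q$ and $z'\in B(x,r)$.}
\]
Since $0<t-s<r^2$, it follows from (P3) and the first bound in Lemma \ref{Lem:Crude}(b) that
\[
p_t(x,y)\geq\int_{B(x,r)}p_{t-s}(x,z')\,p_s(z',y)\,d\mu(z')\geq c\,p_s(z,y)
\quad\text{for all $(s,z)\in Q$.}
\]
Now \eqref{Eqn:Interior}, with $P=\Delta$, yields
\[
|\nabla_x^Np_t(x,y)|\leq Cr^{-N}\sup_{(s,z)\in Q}p_s(z,y)\leq C\lambda^Np_t(x,y),
\]
which is \eqref{Eqn:Der}.

Finally, let $T_j=\nabla_x^jp_t/p_t$. Then $\nabla\log p_t=T_1$ and
$\nabla T_j=T_{j+1}-T_1\otimes T_j$. By induction, $\nabla^N\log p_t$ is a universal linear
combination of tensors $T_{j_1}\otimes\cdots\otimes T_{j_m}$, with permuted indices, where
$j_1+\cdots+j_m=N$. We have just shown that $|T_j|\leq D_j\lambda^j$, and
\eqref{Eqn:LogDer} follows.
\end{proof}

\section{Potentials and derivatives in the second variable}\label{Sect:Potential}

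Exchanging $x$ and $y$ replaces $\Delta$ by $\Delta^*$, which has a term of order zero.
Such a term is identified in \cite[Section 6]{NS} as the obstacle to localizing in the
non-symmetric case, since its Feynman--Kac weight involves the whole path. The argument
above only sees the coefficients on a compact set, and it accommodates a potential with two
small changes.

\begin{theorem}\label{THM:Potential}
Let $V$ be a smooth function on $M$, and let $p$ be a kernel satisfying {\rm(P1)--(P3)}
with $\Delta+V$ in place of $\Delta$. Then the conclusion of Theorem \ref{THM:Main} holds
for $p$, and it also holds with $\nabla_y$ in place of $\nabla_x$.
\end{theorem}

\begin{proof}
The transposed kernel $p_t(y,x)$ satisfies the same hypotheses with drift $-Z$ and
potential $V-\diver Z$, so it is enough to treat $\nabla_x$. Neither \eqref{Eqn:Interior}
nor \eqref{Eqn:Test} is affected by a smooth term of order zero. It remains to revisit
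Lemma \ref{Lem:Crude}(a), which is the only place where (P4) was used, and Lemma
\ref{Lem:Hamilton}.

Lemma \ref{Lem:Crude}(a) was needed only for $z$ in the compact set $\overline U$. For
$x\in S$, let $\chi$ be the test function of the ball $B(x,r_S)$, and let
$m(s)=\int p_s(z,\cdot)\chi\,d\mu$. By \eqref{Eqn:Test}, $m'\geq-Cm$, so that
$m(s)\leq e^Cm(1)\leq C$ for $s\leq1$, uniformly in $x\in S$ and $z\in\overline U$. Since
$\chi\geq(3/4)^3$ on $B(x,r_S/2)$, the integral of $p_s(z,\cdot)$ over that ball is bounded.
This replaces (P4).

In Lemma \ref{Lem:Hamilton}, let $u$ solve $\partial_tu=(\Delta+V)u$, and keep the same
$L$ and $G$. Let $\kappa$ bound $|V|$ and $|\nabla V|$ on $\Omega$, and require also that
$b>2k+3\kappa+1$. Now $\partial_tv=\Delta v-F-V$, so \eqref{Eqn:L} becomes $Lv=F-V$ and
$LF\leq2kF+2\kappa\sqrt F$, and \eqref{Eqn:Barrier} acquires the extra term $-2hvV$. At a
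positive maximum of $G$ we have $F>v/t+hv^2$, and thus $F>1$, $F>v/t+V$ and $F>2hv$. These
give, respectively,
\[
LF\leq(2k+2\kappa)F,\qquad L(v/t)>0,\qquad L(hv^2)\geq(h-\kappa)F .
\]
So $LG\leq(2k+3\kappa-h)F<0$, which is again a contradiction. Section \ref{Sect:Proof} now
applies without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} M.~Arnaudon and A.~Thalmaier, \emph{Li--Yau type gradient estimates and
Harnack inequalities by stochastic analysis}, Probabilistic Approach to Geometry, Adv.
Stud. Pure Math., vol.~57, Math. Soc. Japan, 2010, pp.~29--48.

\bibitem{BN} I.~Bailleul and J.~Norris, \emph{Diffusion in small time in incomplete
sub-Riemannian manifolds}, Anal. PDE \textbf{15} (2022), 63--84.

\bibitem{BY} F.~Baudoin and G.~Yang, \emph{Li--Yau inequalities on Dirichlet spaces},
arXiv:2612.09973.

\bibitem{CH} X.~Cao and R.~S. Hamilton, \emph{Differential Harnack estimates for
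time-dependent heat equations with potentials}, arXiv:0807.0568.

\bibitem{CS} L.~D. Chabi and Ph.~Souplet, \emph{Optimal Hamilton-type gradient estimates
and large time heat kernel bounds for noncompact manifolds}, arXiv:2507.12190.

\bibitem{CLW} X.~Chen, X.-M. Li, and B.~Wu, \emph{Logarithmic heat kernel estimates without
curvature restrictions}, arXiv:2106.02746.

\bibitem{Friedman} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{Ge} J.~Ge, \emph{Heat kernel geometry and Gromov's volume growth conjecture},
arXiv:2608.13553.

\bibitem{Grigoryan} A.~Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP
Stud. Adv. Math., vol.~47, Amer. Math. Soc., 2009.

\bibitem{Guneysu} B.~G\"uneysu, \emph{On the semimartingale property of Brownian bridges on
complete manifolds}, arXiv:1604.08351.

\bibitem{Hamilton} R.~S. Hamilton, \emph{A matrix Harnack estimate for the heat equation},
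Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{Hsu} E.~P. Hsu, \emph{Estimates of derivatives of the heat kernel on a compact
Riemannian manifold}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3739--3744.

\bibitem{Ito} S.~It\^o, \emph{Diffusion Equations}, Transl. Math. Monogr., vol.~114, Amer.
Math. Soc., 1992.

\bibitem{Kotschwar} B.~Kotschwar, \emph{Hamilton's gradient estimate for the heat kernel on
complete manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3013--3019.

\bibitem{Leandre} R.~L\'eandre, \emph{Majoration en temps petit de la densit\'e d'une
diffusion d\'eg\'en\'er\'ee}, Probab. Theory Related Fields \textbf{74} (1987), 289--294.

\bibitem{Lieberman} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations},
World Scientific, 1996.

\bibitem{NS} R.~W. Neel and L.~Sacchelli, \emph{Localized bounds on log-derivatives of the
heat kernel on incomplete Riemannian manifolds}, arXiv:2212.09559.

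\bibitem{NS2} R.~W. Neel and L.~Sacchelli, \emph{Uniform, localized asymptotics for
sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion
bridges}, arXiv:2012.12888.

\bibitem{Sheu} S.-J. Sheu, \emph{Some estimates of the transition density of a
nondegenerate diffusion Markov process}, Ann. Probab. \textbf{19} (1991), 538--561.

\bibitem{SZ} Ph.~Souplet and Q.~S. Zhang, \emph{Sharp gradient estimate and Yau's Liouville
theorem for the heat equation on noncompact manifolds}, Bull. London Math. Soc.
\textbf{38} (2006), 1045--1053.

\bibitem{ST} D.~W. Stroock and J.~Turetsky, \emph{Upper bounds on derivatives of the
logarithm of the heat kernel}, Comm. Anal. Geom. \textbf{6} (1998), 669--685.

\end{thebibliography}

\end{document}
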